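# Multiplicative subgroups of fields with bounded additive structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valuations are usually recovered from a multiplicative subgroup $T$ of a field through rigidity, the condition that $T+aT$ lies in the two cosets $T$ and $aT$. We show that two may be replaced by any finite number. If $T$ is infinite and $T+aT$ meets at most $k$ cosets for enough $a$, then $T$ has index at most $k$ in a subgroup that is open for finitely many valuations and absolute values. The index of $T$ in the multiplicative group is arbitrary. The proof rests on a density criterion for openness, valid for all subgroups. As an application we prove a structure theorem for the Witt ring of every field over which two forms $\langle1,a\rangle$ and $\langle1,-a\rangle$ represent only finitely many square classes.

**Contents.** 1. Introduction. 2. Places and invariant means. 3. A density criterion for open subgroups. 4. Bounded additive structure. 5. Finite value sets and completions. 6. Finite value sets and valuations. 7. Concluding remarks. References.

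## § 1. Introduction

Let $T$ be a subgroup of the multiplicative group $\dot F$ of an infinite field $F$. Mahé, Mináč and Smith [MMS] proposed to classify such subgroups by their additive structure, that is, by the cosets of $T$ that occur in the sets $T+aT$. For subgroups containing the squares they carried this out in the rigid case, where $T+aT\subseteq T\cup aT$ whenever $a\notin\pm T$. Rigid subgroups are tractable because they come from valuations [Br, Wa, AEJ]. This fact and its variants are also the standard means of finding valuations inside Galois groups [HJ, K, Ef, BoT]; see [MTT, § 1.4] for a recent account.

Rigidity is lost as soon as two valuations are present. Let $v_1,\dots,v_r$ be independent valuations with value groups $\Gamma_i\ne2\Gamma_i$, and let $T=\{x\mid v_i(x)\in2\Gamma_i\text{ for all }i\}$. If $v_i(a)\notin2\Gamma_i$ for all $i$, then $T+aT$ consists of $2^r$ cosets. Our purpose is to show that a finite bound of this kind is, by itself, enough to produce valuations or absolute values.

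**Notation 1.1.** We write $T+aT$ for the set of nonzero elements $t_1+at_2$ with $t_1,t_2\in T$. (In [MMS] the $t_i$ may also vanish, which adds at most two cosets.)

A *place* $v$ of $F$ is a nontrivial Krull valuation or a nontrivial real absolute value. In both cases we write it multiplicatively, as $|\cdot|_v$. The *place topology* of $F$ is generated by the topologies of all its places; it is indiscrete if there are none. The words *open* and *closure* refer to this topology unless a place is named. Thus a subgroup is open if and only if it contains all $x\in\dot F$ sufficiently close to $1$ at some finite set of places.

**Definition 1.2.** Let $R_k(T)$ be the set of $a\in\dot F$ such that $T+aT$ meets at most $k$ cosets of $T$. We say that $T$ has *additive structure bounded by $k$* if $\dot F$ is a finite union of sets $cR_k(T)$ with $c\in\dot F$.

The covering condition holds, for instance, if $R_k(T)$ contains the complement of a proper subgroup. So a rigid subgroup with $T\cup-T\ne\dot F$ has additive structure bounded by $2$, and the example above has additive structure bounded by $2^r$.

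**Theorem 1.3.** *Let $T$ be an infinite subgroup of $\dot F$ with additive structure bounded by $k$, and let $\overline T$ be its closure in $\dot F$. Then $\overline T$ is open, $[\overline T:T]\le k$, and*
$$T+aT=\overline T+a\overline T\qquad\text{for all }a\in\dot F .$$

No assumption is made on the characteristic, on roots of unity, or on the group $\dot F/T$. This group may be divisible, in which case finite quotients carry no information. The places are supplied by the following criterion, which holds for every subgroup.

**Theorem 1.4.** *Let $T$ be a subgroup of $\dot F$, and put $B=\{z\in F\mid z+1\notin zT\}$. The following are equivalent.*

1. *$T$ is open.*
2. *$B$ has measure $0$ for every mean on $F$ that is invariant under the affine group.*
3. *There is a nonempty finite set $\Phi\subset F$ such that $|B\cap(x+\Phi)|\le|\Phi|/9$ for all $x\in F$.*

Our main application concerns quadratic forms. For $\operatorname{char}F\ne2$, let $V(F)=\dot F/\dot F^2$, and let $D(a)=D_F(a)\subseteq V(F)$ be the group of square classes represented by $\langle1,a\rangle$. A valuation is *nondyadic* if its residue characteristic is not $2$. Products and group rings below are taken in the category of abstract Witt rings [Ma1].

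**Theorem 1.5.** *For a field $F$ of characteristic not $2$, the following are equivalent.*

1. *There is $a\in\dot F$ such that $D(a)$ and $D(-a)$ are finite.*
2. *There are $r\ge0$ nondyadic valuations of $F$, with maximal ideals $\mathfrak m_i$, residue fields $k_i$ and value groups $\Gamma_i\neq2\Gamma_i$, such that*
$$W(F)\cong W_0\times W(k_1)[\Gamma_1/2\Gamma_1]\times\dots\times W(k_r)[\Gamma_r/2\Gamma_r].$$
*Here $W_0$ is a finitely generated abstract Witt ring, and the projection to the $i$-th group ring is induced by $\dot F\to\dot F/\dot F^2(1+\mathfrak m_i)$.*

Thus, when $F$ has infinitely many square classes, a single pair of finite value sets accounts for all of $W(F)$ up to a finitely generated factor. The classical case is that of a birigid element, where $D(\pm a)=\{1,\pm a\}$ [BCW, Wa, AEJ]. See [Ma2] for a survey of decomposition criteria for Witt rings.

The criteria in the papers cited above require sums to stay within two cosets, or within the subgroup generated by $T$ and $a$, and they write down a valuation ring explicitly. We proceed differently, and obtain the place from a translation-invariant measure.

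Several ingredients are borrowed. Amenability was applied to subgroups of finite index by Bergelson and Shapiro [BS] (see also [Tu, BJ]). Affine-invariant means on fields were used by Bergelson and Moreira [BM]. The construction in Lemma 3.1 adapts the classical one for groups of subexponential growth [Ro]. Lemma 5.1 is modelled on the proof that basic elements form a group [BCW].

In § 2 we collect facts about places and means. Theorem 1.4 is proved in § 3 and Theorem 1.3 in § 4. In § 5 we decompose the Witt ring along finitely many completions. In § 6 we treat dyadic valuations and complete the proof of Theorem 1.5.

## § 2. Places and invariant means

A *mean* on $F$ is a positive linear functional $M$ on the bounded functions $F\to\mathbb C$ with $M(1)=1$. We write $M_zf(z)$ for $M(f)$, and $M(A)$ for the value on the indicator function of $A$. A mean is *affine* if it is invariant under all maps $z\mapsto\lambda z+b$ with $\lambda\neq0$. Affine means exist because the affine group is solvable. They form a convex, weak-$*$ compact set.

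A *ball* is a set $\{z\mid |z|_v\le|c|_v\}$, where $v$ is a place and $c\in\dot F$. Let $\mathcal Z$ be the filter generated by the complements of balls and of finite sets. It is invariant under the affine group.

**Lemma 2.1.**

1. *Each $Z\in\mathcal Z$ has measure $1$ for every translation-invariant mean. In particular $Z$ is infinite.*
2. *Let $\Omega$ be open, $x\in\Omega$, and $S$ finite. Then $x+1/z\in\Omega\setminus S$ for all $z$ in some member of $\mathcal Z$.*
3. *A subgroup $T$ is open if and only if $B=\{z\mid z+1\notin zT\}$ is disjoint from some member of $\mathcal Z$.*

*Proof.* A ball or a finite set has infinitely many disjoint translates, which gives (1). Statement (2) holds because $1/z$ tends to $0$ along $\mathcal Z$. It implies the "only if" part of (3).

Conversely, suppose that $1+1/z\in T$ outside a finite union of balls and a finite set. If $F$ has a place, the finite set lies in a ball, so $T$ contains a neighbourhood of $1$. If $F$ has no place, then $T$ is cofinite in $\dot F$, hence equal to it. ∎

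By (1), we may ignore finitely many $z$ when taking means, and we do so without comment. By (1) and (2), nonempty open sets are infinite.

We also use the approximation theorem [PZ]. If $v_1,\dots,v_s$ are *independent* places, meaning that they define distinct topologies, then $F$ is dense in the product of its completions at the $v_i$.

## § 3. A density criterion for open subgroups

Let $T$ be any subgroup of $\dot F$. For $\lambda\in F$ put
$$B_\lambda=\{z\in F\mid z+\lambda\notin zT\}.$$
Thus $B_1=B$ and $B_0=\emptyset$. Since "$x\in yT$" is an equivalence relation on $F$, we have
$$B_{\lambda+\lambda'}\subseteq B_\lambda\cup(B_{\lambda'}-\lambda),\qquad B_{-\lambda}=B_\lambda+\lambda,\qquad B_{\mu\lambda}=\mu B_\lambda\quad(\mu\neq0).\tag{3.1}$$

The implication (1) ⇒ (2) of Theorem 1.4 follows from Lemma 2.1.

Suppose that (3) fails. Take a Følner net for $(F,+)$ and translate each member so that more than a ninth of it lies in $B$. A weak-$*$ limit point is a translation-invariant mean $M_0$ with $M_0(B_1)\ge1/9$. Choose an affine mean $M'$ and put $M(A)=M'_\lambda\,M_0(\lambda A)$. Then $M$ is affine. By (3.1),
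$$M_0(B_1)\le M_0(B_\lambda)+M_0(B_{1-\lambda}).$$
Averaging over $\lambda$ gives $M(B)\ge1/18$. This proves (2) ⇒ (3).

For the rest of this section, *assume that $\Phi$ satisfies (3) and that $T$ is not open*. We shall reach a contradiction.

**Lemma 3.1.** *There are a finitely additive translation-invariant measure $m$ on the subsets of $F$, with values in $[0,\infty]$, and a submonoid $P\subseteq\dot F$, such that:*

1. *$m(F\setminus Z)=0$ for all $Z\in\mathcal Z$;*
2. *$P\cup P^{-1}=\dot F$;*
3. *$m(B_1)=1$, and $m(B_\lambda)\le1$ for all $\lambda\in P$.*

*Proof.* By Lemma 2.1(3) there is an ultrafilter $\mathfrak u$ containing $\mathcal Z$ and $B_1$. Fix a finite set $S\subset\dot F$ and an integer $k\ge1$. Let
$$W=\Big\{\prod_{s\in S}s^{e_s}\ \Big|\ 0\le e_s\le2k\Big\}.$$
Let $L$ be the additive group generated by the elements $\pm ws$ with $w\in W$ and $s\in S$, and let $\ell$ be the corresponding word length. Define
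$$\omega(A)=\sum_{y\in L,\ A-y\in\mathfrak u}e^{-\ell(y)/k}.$$
The sum converges, since $L$ has polynomial growth. The function $\omega$ is finitely additive and vanishes on the complement of each $Z\in\mathcal Z$. It satisfies $\omega(B_1)\ge1$ and $\omega(A\pm ws)\le e^{1/k}\omega(A)$.

Choose $\mu=\prod s^{e_s}\in W$ for which $\omega(B_\mu)$ is largest, and put $m_{S,k}(A)=\omega(\mu A)/\omega(B_\mu)$. Then
$$m_{S,k}(B_1)=1,\qquad m_{S,k}(A\pm s)\le e^{1/k}m_{S,k}(A)\quad(s\in S).$$
Put $\sigma(s)=s$ if $e_s\le k$, and $\sigma(s)=s^{-1}$ otherwise. If $\lambda=\prod\sigma(s)^{j_s}$ with $0\le j_s\le k$, then $\mu\lambda\in W$, and therefore $m_{S,k}(B_\lambda)\le1$.

Now pass to the limit along an ultrafilter on the pairs $(S,k)$ along which $S$ exhausts $\dot F$ and $k\to\infty$. We obtain a measure $m$, and a choice $\sigma(s)\in\{s,s^{-1}\}$ for every $s\in\dot F$. Take for $P$ the monoid generated by the $\sigma(s)$. ∎

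Put $n(\lambda)=m(B_\lambda)$. By (3.1),
$$n(\lambda+\lambda')\le n(\lambda)+n(\lambda'),\qquad n(-\lambda)=n(\lambda),\qquad n(0)=0,\qquad n(1)=1 .$$
The next lemma is the only one that uses the multiplicativity of $T$ beyond (3.1).

**Lemma 3.2.** *Let $\Omega$ be a nonempty open set. There are $x\in\Omega$ and a partition $\Phi=\Phi_0\sqcup\Phi_1$ with $|\Phi_0|\ge8|\Phi_1|$ such that the elements*
$$\lambda_a=\frac{-1}{(x+a)(x+a+1)}\qquad(a\in\Phi)$$
*are defined and satisfy*
$$\sum_{a\in\Phi_0}n(\mu\lambda_a)\le\sum_{a\in\Phi_1}n(\mu\lambda_a)\qquad\text{for all }\mu\in F.\tag{3.2}$$

*Proof.* Remove from $\Omega$ the finitely many $x$ for which some $x+a$ equals $0$ or $-1$. In what remains, choose $x$ so that $|B\cap(x+\Phi)|$ is maximal. Let $\Phi_1=\{a\in\Phi\mid x+a\in B\}$ and $\Phi_0=\Phi\setminus\Phi_1$. Condition (3) gives $|\Phi_0|\ge8|\Phi_1|$.

By Lemma 2.1(2), the element $x'=x+1/z$ is a competitor of $x$ for all $z$ in some $Z\in\mathcal Z$. With $p_a=1/(x+a)$ we have
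$$\frac{x'+a+1}{x'+a}=\frac{x+a+1}{x+a}\cdot\frac{z+p_a+\lambda_a}{z+p_a}.$$
Let $E_a=B_{\lambda_a}-p_a$. The last factor lies outside $T$ exactly when $z\in E_a$. Hence $x'+a\in B$ in each of two cases: when $a\in\Phi_0$ and $z\in E_a$, and when $a\in\Phi_1$ and $z\notin E_a$. The maximality of $x$ gives
$$\sum_{a\in\Phi_0}1_{E_a}(z)\le\sum_{a\in\Phi_1}1_{E_a}(z)\qquad(z\in Z).$$
For $\mu\ne0$, the measure $A\mapsto m(\mu A)$ is translation-invariant and vanishes off $Z$. Integrating against it yields (3.2). The case $\mu=0$ is trivial. ∎

**Lemma 3.3.** *There is $\pi\in\dot F$ such that $n\le2^{-j}$ on $\pi^jP$ for all $j\ge0$.*

*Proof.* Apply Lemma 3.2 with $\Omega=F$. Choose a nonempty finite set $H\subset F$ such that, for each $a\in\Phi$, at least half of the $h\in H$ satisfy $h+1/\lambda_a\in H$. For every $\rho\in\dot F$,
$$n(\rho)\le n(\rho\lambda_ah)+n\big(\rho\lambda_a(h+1/\lambda_a)\big).$$
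Summing over those $h$ gives
$$\tfrac14|H|\,n(\rho)\le\sum_{h\in H}n(\rho h\lambda_a).$$
Sum this over $a\in\Phi_0$, and apply (3.2) with $\mu=\rho h$ for each $h$. Let $\Lambda$ consist of $1$ and the nonzero products $h\lambda_a$. Since $|\Phi_0|\ge8|\Phi_1|$, we obtain
$$n(\rho)\le\tfrac12\max_{\lambda\in\Lambda}n(\rho\lambda).\tag{3.3}$$

The relation $\lambda/\lambda'\in P$ is a total preorder on $\dot F$. So there is $\lambda^*\in\Lambda$ with $\Lambda\subseteq\lambda^*P$. Put $\pi=1/\lambda^*$. If $\rho\in\pi^{j+1}P$, then $\rho\Lambda\subseteq\pi^jP$. The lemma now follows from (3.3) by induction on $j$. ∎

**Lemma 3.4.** *There is a place $v$ such that $P$ contains every $\eta\in\dot F$ with $|\eta|_v<1$.*

*Proof.* Let $R$ be the subring generated by $P$. Suppose first that $R\ne F$. Then $R$ is a nontrivial valuation ring, because $P\cup P^{-1}=\dot F$. A nonzero element of its maximal ideal has its inverse outside $P$, so it belongs to $P$.

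Suppose now that $R=F$. Define
$$\|\lambda\|=\inf\Big\{\sum_i2^{-j_i}\ \Big|\ \lambda=\sum_i\pm\pi^{j_i}\gamma_i,\ \ j_i\ge0,\ \ \gamma_i\in P\Big\},$$
the sums being finite. This function is subadditive and submultiplicative. Lemma 3.3 gives $\|\lambda\|\ge n(\lambda)$, so $\|1\|=1$. The completion of $F$ for this seminorm is therefore a nonzero commutative Banach ring. Every such ring carries a bounded multiplicative seminorm [Ber, Theorem 1.2.1].

We obtain an absolute value on $F$ with $|\lambda|_v\le\|\lambda\|$ for all $\lambda$. It is nontrivial, since $|\pi|_v\le1/2$, and it is at most $1$ on $P$. If $0<|\eta|_v<1$, then $\eta^{-1}\notin P$, so $\eta\in P$. ∎

*End of the proof of Theorem 1.4.* By Lemmas 3.3 and 3.4, we have $n(\eta)\le1/2$ whenever $|\eta|_v<|\pi|_v$. For such $\eta$, subadditivity gives
$$\tfrac12\le n(1+\eta)\le\tfrac32 .$$
Choose $c\in\dot F$ so that, on the open set $\Omega=\{x\mid|x|_v>|c|_v\}$,
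$$\Big|\frac{x^2}{(x+a)(x+a+1)}-1\Big|_v<|\pi|_v\qquad\text{for all }a\in\Phi .$$
Apply Lemma 3.2 to this $\Omega$, and take $\mu=-x^2$ in (3.2). We get $|\Phi_0|\le3|\Phi_1|$. This contradicts $|\Phi_0|\ge8|\Phi_1|$, as $\Phi$ is nonempty. ∎

## § 4. Bounded additive structure

In this section $T$ is an infinite subgroup with additive structure bounded by $k$. We write $R=R_k(T)$ and suppose that $s$ sets $cR$ cover $\dot F$. Let $G=\dot F/T$, and let $[x]\in G$ denote the class of $x$.

For an affine mean $M$ and $g\in G$, put
$$\nu_M(g)=M\{z\mid[(z+1)/z]=g\}.$$
Then $\sum_g\nu_M(g)\le1$. By affine invariance,
$$M\{z\mid[(z+b)/(z+b')]=g\}=\nu_M(g)\qquad\text{whenever }b\ne b'.\tag{4.1}$$
In particular $\nu_M(g^{-1})=\nu_M(g)$.

**Lemma 4.1.** *For affine means $M$ and $M'$, the formula*
$$(M*M')(f)=M_x\,M'_z\,f(x+1/z)$$
*defines an affine mean, and $\nu_{M*M'}$ is the convolution $\nu_M*\nu_{M'}$.*

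*Proof.* Translation invariance comes from that of $M$. Invariance under dilations follows from $\lambda(x+1/z)=\lambda x+1/(z/\lambda)$. For $y=x+1/z$ we have
$$\frac{y+1}{y}=\frac{x+1}{x}\cdot\frac{z+1/(x+1)}{z+1/x}.$$
By (4.1), $\nu_{M*M'}(g)=M_x\,\nu_{M'}\big(g\,[(x+1)/x]^{-1}\big)$. Since $\nu_{M'}$ is a uniform limit of finitely supported functions on $G$, this equals $\sum_h\nu_M(h)\,\nu_{M'}(gh^{-1})$. ∎

**Lemma 4.2.** *Every affine mean $M$ satisfies $\nu_M(1)\ge1/(ks)$.*

*Proof.* Invariance under dilations gives $M(R)\ge1/s$. Take distinct elements $t_1,\dots,t_q\in T$. If $z\in R$ and no $z+t_i$ vanishes, then all the $z+t_i$ lie in $T+zT$. So they fall into at most $k$ classes. By the Cauchy–Schwarz inequality, at least $q^2/k-q$ ordered pairs $i\ne j$ satisfy $[z+t_i]=[z+t_j]$. Taking the mean and using (4.1), we find for $q\ge k$ that
$$q(q-1)\,\nu_M(1)\ge(q^2/k-q)/s .$$
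Let $q\to\infty$. ∎

**Proposition 4.3.** *The group $\overline T$ is open, and $N=\overline T/T$ is finite. There is an affine mean $M$ for which $\nu_M$ is the uniform probability distribution on $N$.*

*Proof.* Let $M$ be any affine mean. Put $\nu=\nu_M$, and let $N_M$ be the subgroup generated by the support of $\nu$. Lemmas 4.1 and 4.2 give $\nu^{*j}(1)\ge1/(ks)$ for all $j$. This forces $\sum_g\nu(g)=1$.

The Fourier transform $\hat\nu$ is a real function on the compact dual group of $G$. It takes values in $(-1,1]$, because $\nu(1)>0$. It equals $1$ exactly on the annihilator $N_M^\perp$. By dominated convergence,
$$\nu^{*j}(g)=\int\hat\nu(\theta)^j\,\overline{\theta(g)}\,d\theta\ \longrightarrow\ \int_{N_M^\perp}\overline{\theta(g)}\,d\theta .$$
For $g\in N_M$ the limit is $1/|N_M|$, read as $0$ if $N_M$ is infinite. Taking $g=1$ shows that $|N_M|\le ks$.

Choose $M$ with $N=N_M$ of maximal order. For any other affine mean $M'$ we have $N_{(M+M')/2}=N_MN_{M'}$, so $N_{M'}\subseteq N$. Let $T'$ be the preimage of $N$ in $\dot F$. Then $\{z\mid z+1\notin zT'\}$ has measure $0$ for every affine mean. By Theorem 1.4, $T'$ is open, hence closed.

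Replace $M$ by a weak-$*$ limit point of its convolution powers. Then $\nu_M$ is uniform on $N$. By Lemma 2.1, $1+1/z$ lies in any given neighbourhood of $1$ for $z$ in a set of measure $1$. So every coset of $T$ in $T'$ meets every neighbourhood of $1$. Hence $T'=\overline T$. ∎

**Proposition 4.4.** *For all but finitely many $x\in F$, and all $g,h\in N$, there is $y\in F$ with $[y]=g[x]$ and $[1+y]=h[1+x]$.*

*Proof.* Let $M$ be as in Proposition 4.3. For $\lambda\in\dot F$, the class $[1+\lambda/z]$ lies in $N$ for $z$ in a set of measure $1$. For a character $\theta$ of $N$, put $f_{\theta,\lambda}(z)=\theta([1+\lambda/z])$ on this set, and $0$ elsewhere. If $\theta\ne1$, then (4.1) shows that these functions have mean $0$. It also shows that, as $\lambda$ varies, they are orthonormal for the Hermitian form $M(f\bar f')$.

For $x\neq0,-1$ and $y=x+1/z$ we have
$$[y]=[x]\Big[1+\frac{1}{xz}\Big],\qquad[1+y]=[1+x]\Big[1+\frac{1}{(1+x)z}\Big].$$
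Replace $z$ by $z/x$. The joint distribution of the two right-hand factors on $N\times N$ then has Fourier coefficients
$$M(f_{\theta,1}\,f_{\theta',\lambda}),\qquad\lambda=\frac{x}{1+x}.$$
If $\theta'=1$ and $\theta\ne1$, the coefficient is $0$. If $\theta'\ne1$, Bessel's inequality shows that it has modulus less than $|N|^{-2}$ for all but finitely many $\lambda$. So for all but finitely many $x$, every nontrivial coefficient has modulus less than $|N|^{-2}$. By Fourier inversion, every pair $(g,h)$ then occurs with positive measure. ∎

*Proof of Theorem 1.3.* Let $c\in\overline T+a\overline T$. The set of $x$ with $x\in a\overline T$ and $1+x\in c\overline T$ is nonempty. It is infinite by Lemma 2.1, since $\overline T$ is open. Proposition 4.4 therefore gives $y\in aT$ with $1+y\in cT$, so that $c\in T+aT$. This proves $T+aT=\overline T+a\overline T$.

For $a\in R$, this set is a nonempty union of cosets of $\overline T$, and it contains at most $k$ cosets of $T$. Hence $[\overline T:T]\le k$. ∎

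## § 5. Finite value sets and completions

From now on $\operatorname{char}F\ne2$, and we identify elements with their square classes when convenient. We use three standard facts [L].

- The value set of a Pfister form is a group.
- $D(x)\cap D(y)\subseteq D(-xy)$.
- Over an infinite field, $D(a)$ is the image of $\dot F^2+a\dot F^2$ in $V(F)$.

**Lemma 5.1.** *Suppose that $D(a)$ and $D(-a)$ are finite, and let $k=|D(a)|^2\,|D(-a)|$. For every $x\in\dot F$ there is $e\in D(a)$ with $|D(xe)|\le k$. In particular, $\dot F^2$ has additive structure bounded by $k$.*

*Proof.* Let $Q$ be the group of square classes represented by $\langle1,a\rangle\perp x\langle1,a\rangle$. Then
$$Q=\bigcup_{d,\,e\in D(a)}d\cdot D(xe).$$
This is a covering of $Q$ by at most $|D(a)|^2$ cosets of subgroups. By Neumann's lemma [N], one of these subgroups, say $D(xe)$, has index at most $|D(a)|^2$ in $Q$.

Since $ea\in D(a)$, the group $D(xea)$ is also a subgroup of $Q$. Its intersection with $D(xe)$ lies in $D(-a)$. Hence $|D(xea)|\le k$. ∎

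**Proposition 5.2.** *Suppose that $D(a)$ and $D(-a)$ are finite. There are independent places $v_1,\dots,v_s$, with completions $K_1,\dots,K_s$, such that:*

1. *$\dot K_i^2$ is open in $K_i$ for each $i$;*
2. *the map $V(F)\to\prod_iV(K_i)$ is surjective, with finite kernel $N$;*
3. *for $b,c\in\dot F$, we have $c\in D_F(b)$ if and only if $c\in D_{K_i}(b)$ for all $i$.*

*Consequently $W(F)\cong W_N\times\prod_iW(K_i)$, where $W_N$ is an abstract Witt ring with group $N$ in which every binary form is universal.*

*Proof.* Put $T=\dot F^2$. By Lemma 5.1 and Theorem 1.3, $\overline T/T$ is finite, and $\overline T$ is open for the topology generated by finitely many places $v_1,\dots,v_s$. We may take these to be independent.

The group $\dot K_i^2$ is closed in $\dot K_i$. Indeed, suppose that $y_\alpha^2$ converges to a nonzero element. Then one of $y_\alpha\pm y_\beta$ is small for large $\alpha,\beta$, so after changes of sign the $y_\alpha$ form a Cauchy net. It follows that $\overline T\subseteq\dot K_i^2$ for each $i$.

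Choose open neighbourhoods $U_i\subseteq\dot K_i$ of $1$ such that every element of $\dot F$ lying in all the $U_i$ belongs to $\overline T$. By approximation, $\overline T\cap U_i$ is dense in $U_i$. Hence $U_i\subseteq\dot K_i^2$, which proves (1). Surjectivity in (2) follows by approximation.

If $x\in\dot F$ is a square in each $K_i$, approximate its square roots by a single $y\in\dot F$. Then $x/y^2\in\overline T$. Thus $N=\overline T/T$, and (2) follows.

Suppose that $c\in D_{K_i}(b)$ for all $i$. Choose $x_i\in b\dot K_i^2$ with $1+x_i\in c\dot K_i^2$. Approximating the $x_i$ gives $x\in b\overline T$ with $1+x\in c\overline T$. So $c\in\overline T+b\overline T=T+bT$, which proves (3).

Finally, choose a splitting $V(F)\cong N\times\prod_iV(K_i)$. By (3), it identifies $D_F(b)$ with $N\times\prod_iD_{K_i}(b)$. An abstract Witt ring is determined by its group, its element $-1$ and its binary value sets, and this is the description of the product [Ma1]. ∎

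## § 6. Finite value sets and valuations

We first show that dyadic valuations of rank one cannot contribute an infinite factor.

**Lemma 6.1.** *Let $K$ be a field of characteristic $0$ with a valuation of rank one and maximal ideal $\mathfrak m$. Suppose that $2\in\mathfrak m$ and $1+4\mathfrak m\subseteq\dot K^2$. If $D_K(a)$ is finite for some $a$, then $V(K)$ is finite.*

*Proof.* The squares are open, so completing $K$ changes neither $V(K)$ nor the value sets. We may therefore assume that $K$ is complete. Suppose that $V(K)$ is infinite. Then $-a$ is not a square. Let $U$ be the image of $1+\mathfrak m$ in $V(K)$.

*We claim that $U$ is infinite.* Suppose that the valuation is discrete. Then the residue field is infinite, since otherwise $K$ would be a local field. A square in $1+\mathfrak m$ lies in $1+\mathfrak m^2$. So
$$\text{elements of }1+\mathfrak m\text{ that differ modulo }\mathfrak m^2\text{ have distinct square classes,}\tag{6.1}$$
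and the claim follows.

Suppose that the value group is dense. If $U=V(K)$, there is nothing to prove. Otherwise take $t\notin\dot K^2(1+\mathfrak m)$, and consider the elements $1+tw^2$ with $|4|<|tw^2|<1$. If $|w'|<|w|$, then
$$\frac{1+tw^2}{1+tw'^2}=1+tw^2u\qquad\text{with }u\in1+\mathfrak m.$$
If this were equal to $(1+y)^2$, we would have $|y|>|2|$ and $tw^2u=y^2(1+2/y)$, contrary to the choice of $t$. So distinct values of $|w|$ give distinct classes, and the claim holds in this case too.

Let $E=K(\theta)$ with $\theta^2=-a$. Then $D_K(a)$ is the image of the norm from $E$. Put $d=\inf_{b\in K}|\theta-b|$. Conjugation preserves the absolute value, so $d\ge|2\theta|$. In each of the following three cases we show that $D_K(a)$ is infinite.

*Case 1: $d=|2\theta|$.* Let $\varepsilon\in\mathfrak m$. Choose $b\in K$ with $|\theta-b|<|\theta|$ and $|\theta-b|^2|\varepsilon|<d^2$. Put $c=b^2+a$. Then $|b|=|\theta|$ and $|c\varepsilon/4b^2|<1$. By Hensel's lemma, the equation $y+(c\varepsilon/4b^2)y^2=1$ has a solution in $K$. For $w=-\varepsilon y/2b$, the norm of $1+w(\theta-b)$ is
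$$1-2bw+cw^2=1+\varepsilon.$$
Hence $U\subseteq D_K(a)$.

*Case 2: $d>|2\theta|$ and the value group is dense.* Put $\kappa=\max(|2|,|2\theta|/d)<1$. For $\xi=\alpha+\beta\theta\in\dot E$, put $\rho(\xi)=|\beta|d/|\xi|$. This function is invariant under multiplication by $\dot K$. For $z\in K$ we have $|z|\le\max(|\theta|,|\theta-z|)$, and so
$$\rho\big((\theta-z)^2\big)=\frac{|2z|\,d}{|\theta-z|^2}\le\kappa .$$
Thus $\rho\le\kappa$ on $\dot K\dot E^2$. By Hilbert's Theorem 90, this is the group of elements whose norm is a square.

Let $x,y\in K$ satisfy $|\theta-y|<|\theta-x|<d/\kappa$. The element $\xi=(\theta-x)(-\theta-y)$ has
$$\rho(\xi)=\frac{|x-y|\,d}{|\theta-x|\,|\theta-y|}=\frac d{|\theta-y|}>\kappa .$$
Its norm $(x^2+a)(y^2+a)$ is therefore not a square. As the value group is dense, $|\theta-x|$ takes infinitely many values below $d/\kappa$. The corresponding elements $x^2+a$ have distinct classes.

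*Case 3: $d>|2\theta|$ and the valuation is discrete.* Let $\varpi$ be a uniformizer. The infimum $d$ is attained at some $b$. Put $c=b^2+a$, so that $|c|=d^2$ and $|2b|<d$. For every $x\in K$, the element $q(x)=x^2-2bx+c$ is a norm, and $|q(x)|\ge d^2$.

Suppose that $|c|=|w^2|$ for some $w\in K$. For integral $u$, the residue of $q(wu)/w^2$ is $\bar u^2+t$, where $t$ is the residue of $c/w^2$. This never vanishes, so $t$ is not a square in the residue field, which has characteristic $2$. The elements $\bar u^2+t$ then lie in distinct square classes of the residue field, and there are infinitely many of them.

Otherwise $|c|=|\varpi w^2|$ for some $w\in K$, and $2b/w\in\mathfrak m$. For a unit $u$, the class of $q(w/u)$ is that of
$$1-(2b/w)u+(c/w^2)u^2.$$
Modulo $\mathfrak m^2$ this has the form $1+\varpi(\beta\bar u+\gamma\bar u^2)$ with $\gamma\ne0$. By (6.1) we again obtain infinitely many classes. ∎

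Call a valuation $w$ of $F$, possibly trivial, *admissible* if it is nondyadic and $1+\mathfrak m_w\subseteq\dot F^2$. For such a valuation, with residue field $F_w$ and value group $\Gamma_w$, one has [Wd]
$$W(F)\cong W(F_w)[\Gamma_w/2\Gamma_w].\tag{6.2}$$

**Lemma 6.2.** *Suppose that $\dot F^2$ is open for a single place $v$, and that $F$ has no nontrivial admissible valuation. If some $D(a)$ is finite, then $V(F)$ is finite.*

*Proof.* If $v$ is archimedean, then $|V(F)|\le2$. Otherwise let $O$ be its valuation ring, and choose a nonzero nonunit $c\in O$ with $1+cO\subseteq\dot F^2$. The radical $\mathfrak p$ of $cO$ is a prime ideal. For $\varepsilon\in\mathfrak p$,
$$1+4\varepsilon=(1+2\varepsilon)^2(1+4\varepsilon'),\qquad\varepsilon'\in\varepsilon^2O .$$
After finitely many such steps, $\varepsilon$ is replaced by an element of $cO$. Hence $1+4\mathfrak p\subseteq\dot F^2$.

The maximal ideal $\mathfrak q$ of $O_{\mathfrak p}[1/2]$ satisfies $\mathfrak q=4\mathfrak q\subseteq4\mathfrak p$. So this valuation ring is admissible, and is therefore equal to $F$. It follows that $\operatorname{char}F=0$ and that every nonzero prime of $O_{\mathfrak p}$ contains $2$. Localizing at the smallest such prime gives a valuation as in Lemma 6.1. ∎

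*Proof of Theorem 1.5.* Assume (2). Choose $a$ whose component $a_i$ in each group ring has nontrivial image in $\Gamma_i/2\Gamma_i$. In that factor, $\langle1,\pm a_i\rangle$ represents only $1$ and $\pm a_i$. Hence $D(a)$ and $D(-a)$ are finite.

We prove (1) ⇒ (2) by induction on $\delta=|D(a)|\,|D(-a)|$. If $V(F)$ is finite, take $r=0$. Suppose that it is infinite.

By Zorn's lemma there is an admissible valuation $w$ whose maximal ideal is maximal under inclusion. If $\Gamma_w\ne2\Gamma_w$, then (6.2) gives (2) with $r=1$. Otherwise $W(F)\cong W(F_w)$, and $\delta$ is unchanged on passing to $F_w$. Composition with $w$ preserves the residue field of a valuation of $F_w$, and its value group modulo $2$. So it suffices to treat $F_w$. By the maximality of $w$, we may thus assume that $F$ has no nontrivial admissible valuation.

Apply Proposition 5.2, and discard the $K_i$ with $V(K_i)=1$. At least two of the groups $N,V(K_1),\dots,V(K_s)$ are nontrivial. Otherwise, since $V(F)$ is infinite, we would have $N=1$ and $s=1$. Then $\dot F^2$ would be open for $v_1$, contradicting Lemma 6.2.

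The number $\delta$ is the product of the corresponding numbers for the factors. Each nontrivial factor contributes at least $2$. This is clear for $N$. In $K_i$, either $a$ is a nonsquare, and it lies in $D_{K_i}(a)$; or $a$ is a square, and $D_{K_i}(-a)=V(K_i)$. So each $K_i$ has a smaller value of $\delta$, and satisfies (2) by induction.

It remains to restrict to $F$ a valuation $u$ of $K_i$ obtained in this way. The elements whose value lies in $2\Gamma_u$ form a proper subgroup of $\dot K_i$. This subgroup is open for $u$. It is also open for $v_i$, since it contains the squares. By approximation, $u$ and $v_i$ must define the same topology. Hence $F$ is dense in $K_i$ for $u$, and $u|_F$ has the same value group and residue field as $u$. Also
$$\dot F/\dot F^2(1+\mathfrak m_{u|_F})\cong\dot K_i/\dot K_i^2(1+\mathfrak m_u).$$
Collecting the finitely generated factors into $W_0$ gives (2). ∎

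## § 7. Concluding remarks

**Remark 7.1.** Mináč and Smith [MiSm] showed that direct products of Witt rings correspond to free products of $W$-groups, in the category of pro-$2$-groups of exponent at most $4$ with central squares. Theorem 1.5 can therefore be read Galois-theoretically. If $D(a)$ and $D(-a)$ are finite, the $W$-group of $F$ is the free product of a finite group and the $W$-groups of finitely many nondyadic henselizations of $F$.

**Remark 7.2.** Some hypotheses of the kind we have made are necessary.

- In Theorem 1.3, $T$ must be infinite, as the subgroup $\{1\}$ shows.
- A single finite set $T+aT$ does not suffice there: take for $T$ the multiplicative group of a subfield, and $a=1$.
- In Theorem 1.5 both signs are needed. The field of totally real algebraic numbers has infinitely many square classes and $D(1)=\{1\}$. All its nontrivial valuations have nonreal residue fields, so any group ring factor as in (2) would make $D(1)$ nontrivial.

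**Remark 7.3.** Our arguments leave three questions open. They give no information on the structure of the finitely generated factor $W_0$. They use the field itself, so they do not decide whether an abstract Witt ring with finite $D(a)$ and $D(-a)$ has a decomposition like that of Theorem 1.5. Finally, Theorem 1.3 applies to $T=\dot F^p$ for every prime $p$, but we have no analogue of Lemma 5.1 for odd $p$. Such an analogue would be the first step in extending Theorem 1.5 to norm groups of cyclic extensions of degree $p$.
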